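\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\Id}{\mathrm{I}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Limits of multisolitons for the Korteweg--de Vries equation.\\
Weyl pairs and the nonlinear Runge problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
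We determine which smooth real solutions of the KdV equation are limits of multisolitons on constant backgrounds. On a space-time strip $\R\times J$ every solution is such a limit, locally uniformly with all derivatives; nothing is assumed at spatial infinity. On a rectangle $I\times J$, a solution is a locally uniform limit of multisolitons, or of any solutions defined on the strip, if and only if it extends smoothly to the strip. This in turn is equivalent to a positivity condition on the associated Riccati equation. In particular, the Runge approximation theorem for the linearized equation fails for KdV, even for arbitrarily small solutions on arbitrarily small rectangles.
\end{abstract}

\section{Introduction}

We study which solutions of the Korteweg--de Vries equation
\begin{equation}\label{kdv}
 q_t+q_{xxx}=6qq_x
\end{equation}
can be obtained from multisolitons by passing to a limit. Throughout, a \emph{solution} is a real-valued $C^\infty$ function that satisfies \eqref{kdv} on a rectangle $I\times J$, where $I$ and $J$ are open intervals, bounded or not. No condition is imposed near the boundary or at infinity.

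We first recall the multisolitons. Take $n\ge0$, numbers $0<\eta_1<\dots<\eta_n$ and $\gamma_1,\dots,\gamma_n>0$, and put
\[
 f_j(x,t)=e^{\eta_jx-4\eta_j^3t}+(-1)^{j-1}\gamma_j\,e^{-\eta_jx+4\eta_j^3t}.
\]
The Wronskian of these functions in $x$ has no real zeros, and $Q=-2\partial_x^2\log|\Wr(f_1,\dots,f_n)|$ is the general $n$-soliton solution \cite{MS}. Since $Q\le0$, it is natural to admit also its Galilean images
\begin{equation}\label{multi}
 q(x,t)=c+Q(x+6ct,t),\qquad c\in\R .
\end{equation}
We call all the functions \eqref{multi} \emph{multisolitons}.

The first question we address is that of describing their closure. It has been studied, under restrictions on the parameters, since the work of Lundina and Marchenko \cite{Lu,Ma}. The second question is local. By Malgrange's form of Runge's theorem (\cite{Mal}, \cite[Theorem~7.3.6]{Ho}), every smooth solution of $q_t+q_{xxx}=0$ on a rectangle is a limit of exponential-polynomial solutions. Is there such a theorem for \eqref{kdv}, with multisolitons, or at least some globally defined solutions, as approximants?

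Both answers come from the Lax system
\begin{equation}\label{lax}
 \psi_{xx}=(q+z)\psi,\qquad \psi_t=(2q-4z)\psi_x-q_x\psi ,
\end{equation}
whose compatibility condition is \eqref{kdv}. The logarithmic derivative $m=\psi_x/\psi$ satisfies the Riccati system
\begin{equation}\label{ric}
 m_x+m^2=q+z,\qquad m_t=\bigl((2q-4z)m-q_x\bigr)_x ,
\end{equation}
so that $q+z$ is the Miura transform \cite{Mi} of $m$. A \emph{Weyl pair} for a solution $q$ on $I\times J$ is a pair of smooth solutions $m_\pm(x,t,z)$ of \eqref{ric}, holomorphic in $z$ for $\Im z>0$, such that
\[
 \Im m_+>0\quad\text{and}\quad \Im m_-<0\qquad\text{for all }(x,t)\in I\times J,\ \Im z>0 .
\]
For solutions on the line that are bounded with their derivatives, the two Weyl--Titchmarsh functions provide such a pair; see \cite{Ry}. Our main result is the following.

\begin{theorem}\label{thm}
For a solution $u$ on $I\times J$ the following are equivalent:
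\begin{itemize}
\item[(i)] $u$ is a locally uniform limit on $I\times J$ of solutions defined on $\R\times J$;
\item[(ii)] $u$ has a Weyl pair on $I\times J$;
\item[(iii)] $u$ extends to a solution on $\R\times J$;
\item[(iv)] $u$ is a limit of multisolitons in $C^\infty(I\times J)$.
\end{itemize}
\end{theorem}

The extension in (iii) is unique. For solutions on the whole strip we obtain a density theorem and an analogue of Vitali's convergence theorem.

\begin{corollary}\label{cor}
Every solution on $\R\times J$ is a limit of multisolitons in $C^\infty(\R\times J)$. Moreover, a sequence of solutions on $\R\times J$ that converges in $C^\infty(I\times J)$ for one interval $I$ converges in $C^\infty(\R\times J)$.
\end{corollary}

\begin{remark}
In (iv) one may use Schwartz-class solutions instead, because they approximate each multisoliton \eqref{multi}. Indeed, let $U$ be a smooth short-time solution of $U_t=6UU_x$, compactly supported in $x$ and equal to $c$ near the origin. On bounded time intervals, $r_\varepsilon=U(\varepsilon x,\varepsilon t)+Q(x+6ct,t)$ is bounded with all derivatives, and it solves \eqref{kdv} up to an error that tends to zero in every $H^s(\R)$ as $\varepsilon\to0$. By the usual energy estimate, the solution with initial value $r_\varepsilon(\cdot,0)$ differs from $r_\varepsilon$ by $o(1)$ in every $H^s(\R)$.
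\end{remark}

The proof of Theorem~\ref{thm} has three parts. First, we show that the traces of a solution on one vertical line bound it on every compact subset of the strip. Second, a differential inequality in which $q$ does not appear shows that every solution on a strip has a Weyl pair. Third, the existence of a Weyl pair throughout a time interval forces it to be very close, for large $|z|$, to a holomorphic function of $\sqrt z$. We discard the difference in a way that preserves positivity. This yields the Weyl functions of a multisoliton, which we compare with $u$ through a $\db$-problem with a small coefficient.

Limits of multisolitons have a long history. Lundina \cite{Lu} and Marchenko \cite{Ma} described the closure of the functions $Q$ with $\eta_n$ below a fixed bound. It is compact and consists of bounded real-analytic functions; see also Kotani \cite{Ko1} and Hur, McBride and Remling \cite{HMR}. Gesztesy, Karwowski and Zhao \cite{GKZ} let $n\to\infty$ along a bounded sequence $(\eta_j)$. The primitive solutions of Dyachenko, Zakharov and Zakharov \cite{DZZ} and the soliton gas of Girotti, Grava, Jenkins and McLaughlin \cite{GGJM} arise when the $\eta_j$ fill an interval. Finite-gap solutions lie in Marchenko's class up to a Galilean transformation, and they approximate periodic ones \cite{MO}. Solutions with smooth bounded initial data have recently been constructed as limits of periodic solutions \cite{GWP}. For such classes the density statement in Corollary~\ref{cor} can thus be extracted from earlier work. We know of no earlier result without conditions at infinity, and of no criterion on a rectangle. It is not enough to approximate $q$ locally at one time, because short waves and tall solitons arrive from far away arbitrarily fast.

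Several of our tools are adapted from the literature. The a priori bounds combine the test function method of Mitidieri and Pohozaev \cite{MP}, applied to KdV in \cite{Po}, with Kato's smoothing identity \cite{Ka}, iterated as by Isaza, Linares and Ponce \cite{ILP}. The idea of controlling a solution by spectral data on a contour goes back to Segal and Wilson \cite{SW}. Kotani \cite{Ko2} developed it for Weyl functions, assuming that the spectrum is bounded below and that these functions have asymptotic expansions close to the real axis. Here the spectrum may be unbounded below, and the required asymptotics are proved rather than assumed. The use of non-analytic cut-offs and $\db$-problems follows McLaughlin and Miller \cite{MM}.

The following examples illustrate both sides of the theorem.

\begin{example}
Let $I$ be bounded, $x_0\notin\overline I$, and $u=2(x-x_0)^{-2}$. By Lemma~\ref{lem.uc} below, an extension of this stationary solution to $\R\times J$ would be unbounded near $x_0$. Hence $u$ is not a locally uniform limit of solutions on $\R\times J$, however small $I$ and $J$ are. Note that $u\to0$ in $C^\infty(I\times J)$ as $x_0\to\infty$.
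\end{example}

\begin{example}
The solution $q=-x/(6t)$ is a limit of multisolitons on the half-plane $t>0$. Its Schr\"odinger operator has spectrum $\R$, and the solution cannot be continued to $t=0$.
\end{example}

\begin{example}
The real pole-free solution of the fourth-order analogue of the first Painlev\'e equation \cite{CV} gives a solution of \eqref{kdv} on $\R^2$ that grows like $|x|^{1/3}$, with opposite signs at the two ends. It is a limit of multisolitons on the whole plane.
\end{example}

Section~\ref{sec.pre} fixes notation and collects facts on the Lax system and on multisolitons. Section~\ref{sec.dir} contains the a priori bounds and the construction and asymptotics of Weyl pairs. In Section~\ref{sec.inv} we build the approximants and prove Theorem~\ref{thm} and Corollary~\ref{cor}. Two standard perturbation arguments are given in the appendix.

\section{Preliminaries}\label{sec.pre}

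\subsection{Notation}

Convergence in $C^\infty$ means locally uniform convergence of all derivatives. We write $z=k^2$, and $\Id$ is the $2\times2$ identity matrix. The symbol $\db$ denotes the derivative with respect to the conjugate of the complex variable in use, and $dA$ is area measure.

If $F$ is holomorphic with $\Im F>0$ in the upper half-plane, its Herglotz representation gives
\begin{equation}\label{herg}
 |F(z)|\le C\,\frac{(1+|z|)^2}{\Im z},\qquad\text{and}\qquad
 |F(z)|^2\le C\Bigl(1+\frac{\Im F(z)}{\Im z}\Bigr)\ \text{ for bounded }z .
\end{equation}
The second bound follows from the Cauchy--Schwarz inequality.

\subsection{The Lax system and the Riccati equation}

For a solution $q$ on a rectangle, the system \eqref{lax} has a unique solution with prescribed values of $(\psi,\psi_x)$ at one point. Solutions of \eqref{ric} are exactly the logarithmic derivatives of zero-free solutions of \eqref{lax}. The reflection $(x,t)\mapsto(-x,-t)$ preserves \eqref{kdv} and \eqref{lax}.

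On the line $x=0$ the vector $Y=(\psi,\psi_x)^{\mathsf T}$ obeys $Y_t=VY$, where
\[
 V=\begin{pmatrix}-q_x&2q-4z\\ (2q-4z)(q+z)-q_{xx}&q_x\end{pmatrix}.
\]
Let $\Phi(t',t)$ be the propagator of this equation from time $t$ to time $t'$. It is entire in $z$, real for real $z$, and has determinant $1$.

The first equation in \eqref{ric} has the formal solution
\begin{equation}\label{formal}
 k+\sum_{j\ge1}a_jk^{-j},\qquad a_1=\frac q2,\qquad
 2a_{j+1}=-\partial_xa_j-\sum_{i=1}^{j-1}a_ia_{j-i}.
\end{equation}
By induction, $\partial_x^{j-1}q$ is a universal polynomial in $a_1,\dots,a_j$. Denote by $m_N(t,k)$ the series \eqref{formal} at $x=0$, truncated after the term $k^{-N}$. Since $a_2=-q_x/4$, we have
\begin{equation}\label{beta}
 \beta_N(t,k):=(2q-4k^2)m_N-q_x=-4k^3+O(1/k),\qquad N\ge2 .
\end{equation}

\begin{lemma}\label{lem.wkb}
Let $N\ge2$, $b(k)=\int_t^{t'}\beta_N(s,k)\,ds$, and
$H(t)=\left(\begin{smallmatrix}1&1\\ m_N(t,k)&m_N(t,-k)\end{smallmatrix}\right)$.
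As $|k|\to\infty$, uniformly for $t,t'$ in a compact subset of $J$,
\[
 \Phi(t',t)=H(t')\Bigl[\diag\bigl(e^{b(k)},e^{b(-k)}\bigr)
 +O\bigl(|k|^{1-N}e^{4|t'-t|\,|\Re k^3|}\bigr)\Bigr]H(t)^{-1}.
\]
In particular, $|\Phi(t',t)^{\pm1}|\le C(1+|k|)\,e^{4|t'-t|\,|\Re k^3|}$ for all $k$.
\end{lemma}

The proof is in the appendix. We also need unique continuation in the $x$ direction.

\begin{lemma}\label{lem.uc}
Two solutions on $I\times J$ coincide if all their $x$-derivatives agree on a line $\{x_0\}\times J$ with $x_0\in I$.
\end{lemma}

\begin{proof}
Saut and Scheurer \cite{SS} proved that a smooth solution of $v_t+v_{xxx}+r_1v_x+r_0v=0$ on a rectangle, with smooth $r_0$ and $r_1$, vanishes on every horizontal line that meets an open set on which $v=0$. The difference of the two solutions satisfies such an equation. So do its products with the indicator functions of $\{x>x_0\}$ and of $\{x<x_0\}$, and these products are smooth.
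\end{proof}

\subsection{Multisolitons}

For the multisoliton \eqref{multi} and $z=w^2-c$, Crum's formula \cite{MS} gives the following solution of \eqref{lax}:
\begin{equation}\label{crum}
 \psi=\frac{\Wr(f_1,\dots,f_n,e^{wx-4w^3t})}{\Wr(f_1,\dots,f_n)}\Big|_{(x+6ct,\,t)}
 =P(x,t,w)\,e^{w(x+6ct)-4w^3t}.
\end{equation}
Here $P$ is a monic polynomial of degree $n$ in $w$. The next lemma is Marchenko's parametrization \cite{Ma}; we include the short proof.

\begin{lemma}\label{lem.mar}
Let $c\in\R$, let $\sigma_j>0$, and let $\xi_j$ be real with $0<|\xi_1|<\dots<|\xi_n|$. There is a multisoliton \eqref{multi} for which \eqref{crum} satisfies
\[
 \frac{\psi_x}{\psi}(0,0,w)=F(w):=w+\sum_{j=1}^n\frac{\sigma_j}{\xi_j-w}.
\]
\end{lemma}

\begin{proof}
The function $F(w)-F(-w)=2w\bigl(1+\sum_j\sigma_j/(\xi_j^2-w^2)\bigr)$ has positive zeros $\eta_j$ with $|\xi_1|<\eta_1<|\xi_2|<\dots<|\xi_n|<\eta_n$. Put $P_0(w)=\prod_j(w-\xi_j)$ and $\varepsilon_j=-P_0(\eta_j)/P_0(-\eta_j)$. By interlacing, $\varepsilon_j$ has the sign $(-1)^{j-1}$. Take $\gamma_j=|\varepsilon_j|$.

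The polynomials $P_0$, $FP_0$, $\psi(0,0,\cdot)$ and $\psi_x(0,0,\cdot)$ all satisfy the conditions $p(\eta_j)+\varepsilon_jp(-\eta_j)=0$, $1\le j\le n$. No nonzero polynomial of degree less than $n$ does so, since $\Wr(f_1,\dots,f_n)\neq0$. Hence $\psi(0,0,\cdot)=P_0$. Both $FP_0$ and $\psi_x(0,0,\cdot)$ differ from $wP_0$ by a polynomial of degree less than $n$, so they coincide as well.
\end{proof}

\section{The Direct Problem}\label{sec.dir}

\subsection{A priori bounds}

The following compactness property has no counterpart for the linear equation.

\begin{proposition}\label{prop.bound}
Let $(q_n)$ be solutions on $\R\times J$. Suppose that, for each $j\ge0$, the functions $\partial_x^jq_n(0,\cdot)$ are bounded on compact subsets of $J$, uniformly in $n$. Then $(q_n)$ is bounded in $C^\infty(\R\times J)$.
\end{proposition}

\begin{proof}
By reflection it suffices to consider $x\le0$. We drop the index $n$, fix $L>0$, and put $s=x+L$. All $x$-integrals are over $(-L,0)$. Boundary terms at $x=0$ are $O(1)$ by hypothesis.

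Let $\chi\in C_0^\infty(J)$ be real. Multiplying \eqref{kdv} by $s^5\chi(t)^2$ and integrating by parts, we get
\[
 15\iint q^2s^4\chi^2=\iint q\,\bigl(2s^5\chi\chi'+60s^2\chi^2\bigr)+O(1)
 \le C\Bigl(\iint q^2s^4\chi^2\Bigr)^{1/2}+C .
\]
The left side is therefore bounded. As $L$ and $\chi$ are arbitrary, this proves the case $j=0$ of the following statement:
\begin{itemize}
\item[(H$_j$)] for every $L$, the integral of $h(t):=\|q(\cdot,t)\|^2_{H^j(-L,0)}$ over any compact subinterval of $J$ is bounded uniformly in $n$.
\end{itemize}

Assume (H$_j$), and set $v=\partial_x^jq$, $X=\int s^3v^2$ and $Z=\int s^2v_x^2$. Then
\begin{equation}\label{kato}
 X'+9Z=6\int v^2+12\int s^3v\,\partial_x^j(qq_x)+O(1).
\end{equation}
We claim that the last integral is at most $C(h+Z)^{1/2}h^{1/2}X^{1/2}+C$ in absolute value. Integrating $(sv^2)_x$ gives $\sup sv^2\le2h+Z$, whence
\[
 \int s^2|v|^3\le(2h+Z)^{1/2}h^{1/2}X^{1/2}.
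\]
For $j=0$ the integral equals $-\int s^2v^3+O(1)$, and the claim follows. For $j\ge1$, the term $qv_x$ in $\partial_x^j(qq_x)$ contributes at most $Ch^{1/2}X^{1/2}Z^{1/2}$. If $j=1$, the only other term is $v^2$, which we have just estimated. If $j\ge2$, each other term is a product of a derivative of order at most $j-1$ and one of order at most $j$. It contributes at most $ChX^{1/2}$. This proves the claim.

Now \eqref{kato} gives $X'+Z\le C(1+h)(1+X)$. Since $X\le L^3h$, every subinterval of $J$ contains a time at which $X\le C$. By Gronwall's inequality, $X$ and $\int Z\,dt$ are bounded on compact subintervals of $J$. As $L$ is arbitrary, (H$_{j+1}$) follows. The bounds on $X$ for all $j$ control all $x$-derivatives, and \eqref{kdv} then controls the $t$-derivatives.
\end{proof}

\subsection{Existence of Weyl pairs}

Let $\Im z>0$, let $\psi\not\equiv0$ solve \eqref{lax}, and put $\rho=|\psi|^2$ and $\Theta=\Im(\bar\psi\psi_x)/\Im z$. A direct computation gives $\Theta_x=\rho$ and $\Theta_t=4|\psi_x|^2-(2q+8\Re z)\rho$. The identity $\rho_{xx}=2|\psi_x|^2+2(q+\Re z)\rho$ allows us to eliminate $q$:
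\begin{equation}\label{flux}
 \Theta_x=\rho,\qquad \Theta_t=6|\psi_x|^2-\rho_{xx}-6(\Re z)\rho .
\end{equation}
In particular, $\Theta$ is strictly increasing in $x$.

\begin{lemma}\label{lem.back}
Let $q$ be a solution on $\R\times J$. If $\Theta\le0$ on the line $t=t_2$, then $\Theta<0$ at all points of the strip with $t\le t_2$.
\end{lemma}

\begin{proof}
Fix $t_1\in J$ with $t_1\le t_2$. Choose $C_0$ so that $W:=C_0+\Theta\ge1$ on $\{0\}\times[t_1,t_2]$, and hence on $[0,\infty)\times[t_1,t_2]$. On this half-strip put $\omega=\log W$ and $v=\omega_x=\rho/W\ge0$. By \eqref{flux} and the inequality $|\rho_x|\le2\rho^{1/2}|\psi_x|$,
\begin{equation}\label{hj}
 \omega_t+v_{xx}+6(\Re z)v=\frac{6|\psi_x|^2}{W}-\frac{3v\rho_x}{W}+2v^3\ge\frac{v^3}{2}.
\end{equation}

Let $\phi$ be the cube of a nonnegative function in $C_0^\infty(0,1)$, normalized by $\int\phi=1$. Then $|\phi''|+\phi\le C\phi^{1/3}$. For $y\ge0$ put $\omega_y(t)=\int\omega(x,t)\phi(x-y)\,dx$. By \eqref{hj},
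\begin{equation}\label{hj2}
 \omega_y'(t)\ge\int\Bigl(\tfrac12v^3\phi(x-y)-Cv\,\phi(x-y)^{1/3}\Bigr)dx .
\end{equation}
The right side is bounded below by a constant independent of $y$, and $\omega_y(t_2)\le\log C_0$. Since $0\le\omega(y,t)\le\omega_y(t)$, the function $\omega$ is bounded on the half-strip.

Inequality \eqref{hj2} also gives $\omega_y'(t)\ge-C\bigl(\omega(y+1,t)-\omega(y,t)\bigr)$. This tends to zero boundedly as $y\to\infty$. Therefore $\omega(\infty,t_1)\le\omega(\infty,t_2)\le\log C_0$, that is, $\Theta(\infty,t_1)\le0$. Strict monotonicity in $x$ completes the proof.
\end{proof}

\begin{proposition}\label{prop.weyl}
Every solution on $\R\times J$ has a Weyl pair.
\end{proposition}

\begin{proof}
Fix $t_2\in J$. For $y>0$, consider the solution of \eqref{lax} with $\psi=0$ and $\psi_x=1$ at $(y,t_2)$. It has $\Theta(x,t_2)<0$ for $x<y$. Hence $(\psi_x/\psi)(0,t_2)$ maps the half-plane $\Im z>0$ holomorphically into the lower half-plane. Such maps form a normal family with values in the Riemann sphere.

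A limit along a sequence $y\to\infty$ determines, up to a factor, solutions of \eqref{lax} with $\Theta\le0$ on the line $t=t_2$. By Lemma~\ref{lem.back}, they have $\Theta<0$ for $t\le t_2$. There $\psi_x/\psi$ is finite, holomorphic in $z$, and has negative imaginary part.

Now let $t_2\uparrow\sup J$ and use normality again, at one fixed point of the strip. In the limit $\Theta\le0$ everywhere, so $\Theta<0$ by strict monotonicity. This gives $m_-$. Reflection gives $m_+$.
\end{proof}

\begin{lemma}\label{lem.closed}
Suppose that solutions $q_n$ on $I\times J$ have Weyl pairs and converge locally uniformly to a solution $u$. Then $u$ has a Weyl pair.
\end{lemma}

\begin{proof}
Let $m_n$ be the member with positive imaginary part of a Weyl pair for $q_n$; the other member is treated in the same way. Normalize the corresponding $\psi$ by $|\psi|^2+|\psi_x|^2=1$ at a point $(x,t)$. Since $\Theta>0$ on $I\times J$, for small $\delta>0$ we have
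\[
 \frac{|\psi(x,t)|}{\Im z}\ge\Theta(x,t)\ge\int_{x-\delta}^x|\psi(y,t)|^2\,dy .
\]
The last integral is bounded below, locally uniformly in $(x,t,z)$, because the $q_n$ are locally bounded. Hence the $m_n$ are locally bounded.

So are $\partial_xm_n$, by \eqref{ric}, and $\partial_zm_n$, by Cauchy's estimate. The second equation in \eqref{ric} bounds $\frac{d}{dt}\int m_n\phi\,dx$ for each $\phi\in C_0^\infty(I)$. Thus the $m_n$ are locally equicontinuous. A subsequential limit $m$ solves \eqref{ric} for $u$ in the sense of distributions, and is therefore smooth. Finally, $\Im m\ge0$, and $\Im m$ has no zeros, since at a zero its $x$-derivative would equal $\Im z\ne0$.
\end{proof}

\subsection{Asymptotics of Weyl pairs}

Let $u$ be a solution with a Weyl pair on a rectangle containing $\{0\}\times[-\tau,\tau]$, and let $0<T<\tau$. We merge the pair into a single function of $k$. Put $m(t,k)=m_+(0,t,k^2)$ in the first open quadrant, $m(t,k)=m_-(0,t,k^2)$ in the third, and $m(t,\bar k)=\overline{m(t,k)}$. Then $m(t,\cdot)$ is holomorphic off the two axes, and
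\begin{equation}\label{sign}
 \Im m(t,k)\cdot\Im k>0 .
\end{equation}
Moreover, $\Phi(t',t)$ maps $(1,m(t,k))^{\mathsf T}$ to a multiple of $(1,m(t',k))^{\mathsf T}$.

\begin{lemma}\label{lem.asym}
Let $N\ge3$ and let $|k|$ be large.
\begin{itemize}
\item[(a)] If $|t|\le T$, $|\Im k|\ge1$ and $(\tau-T)|\Re k^3|\ge\log|k|$, then
\[
 |m(t,k)-m_N(t,k)|\le C|k|^2\bigl(|k|^{-N}+e^{-8(\tau-|t|)|\Re k^3|}\bigr).
\]
\item[(b)] There is a function $g(k)=k+O(1/k)$, holomorphic for $|\Im k|<3$ and large $|k|$, and real for real $k$, such that
\[
 |m(0,k)-g(k)|\le C\,\frac{|k|^2}{|\Im k|}\,e^{-8\tau|\Re k^3|},\qquad 0<|\Im k|\le2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $(\tau-T)|\Re k^3|\ge\log|k|$. Let $t'=\tau\operatorname{sign}\Re k^3$, write $\Phi=\Phi(t',t)$, and put
\[
 \varepsilon=|k|^{1-N}+e^{-8|t'-t|\,|\Re k^3|}=O(|k|^{-2}).
\]
By Lemma~\ref{lem.wkb} and \eqref{beta}, $\Phi=e^{b(-k)}H(t')\bigl[\diag(0,1)+O(\varepsilon)\bigr]H(t)^{-1}$. Reading off the entries gives $|\Phi_{12}|^{-1}\le C|k|e^{-4|t'-t|\,|\Re k^3|}$ and
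\[
 g:=-\frac{\Phi_{11}}{\Phi_{12}}=m_N(t,k)+O(|k|\varepsilon),\qquad
 d:=\frac{\Phi_{22}}{\Phi_{12}}=-k+O(1/k).
\]
Since $\det\Phi=1$, the relation between $m(t,k)$ and $m(t',k)$ can be written as
\begin{equation}\label{moeb}
 m(t,k)-g=\frac{1}{\Phi_{12}^2\,\bigl(d-m(t',k)\bigr)}.
\end{equation}

We have $\Im d/\Im k\le-1/2$. This is clear for $|\Im k|\ge1$. For $|\Im k|\le1$ it holds because $d$ is real on $\R$ and $d'=-1+O(1/k)$ by Cauchy's estimate. Together with \eqref{sign}, this gives $|d-m(t',k)|\ge|\Im k|/2$. Both assertions now follow from \eqref{moeb}, with $t=0$ in (b).
\end{proof}

\section{The Inverse Problem}\label{sec.inv}

We keep the assumptions and notation of the last subsection and write $m(k)=m(0,k)$, $m_N(k)=m_N(0,k)$ and $\Phi(t)=\Phi(t,0)$. The main step is the following.

\begin{proposition}\label{prop.main}
For every $M\ge1$ there is a sequence of multisolitons $\tilde q$ along which $\partial_x^j\tilde q(0,t)\to\partial_x^ju(0,t)$ for $0\le j<M$, uniformly in $|t|\le T$.
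\end{proposition}

The construction depends on a large parameter $R$. We set
\[
 p=2M+20,\qquad S=\exp\bigl((\tau-T)R^3/p\bigr),\qquad \Lambda=S+|k| .
\]
Constants denoted by $C$ do not depend on $R$ or $t$.

\subsection{Cutting off the spectrum}

We shall remove the singularities of $m$ on the real axis beyond $\pm R$, and on the imaginary axis beyond $\pm iS/2$.

Let $\varphi\in C_0^\infty(-2,2)$ be real and even, with $\varphi=1$ on $[-1,1]$. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For an integer $\ell\ge1$, put
\[
 \chi=\chi_1^2,\qquad \chi_1(\zeta)=\sum_{j=0}^{\ell}\chi_0^{(j)}(\Re\zeta)\frac{(i\Im\zeta)^j}{j!}.
\]
Then $|\db\chi|\le C|\Im\zeta|^\ell$ for $|\Im\zeta|\le2$. With constants $A$ and $N$ to be chosen, define
\begin{align*}
 \mu&=m-\varphi(\Im k)\bigl(1-\chi(\pm k-R)\bigr)(m-g)
 &&\text{if }\pm\Re k\ge R-1,\ |\Im k|\le2,\\
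 \mu&=m-\varphi\Bigl(\frac{\Re k^3}{A\log|k|}\Bigr)\Bigl(1-\chi\Bigl(\mp\frac{4ik}{S}-2\Bigr)\Bigr)(m-m_N)
 &&\text{if }\pm\Im k\ge S/4,\ |\Re k|\le1,
\end{align*}
and $\mu=m$ elsewhere. Near the real axis beyond $\pm R$ we have $\mu=g$. Near the imaginary axis beyond $\pm iS/2$ we have $\mu=m_N$. So for large $R$ the function $\mu$ is smooth outside $[-R,R]\cup[-iS/2,iS/2]$, and $\mu(\bar k)=\overline{\mu(k)}$.

\begin{lemma}\label{lem.mu}
The constants $A$, $N$ and $\ell$ can be chosen, independently of $R$, so that
\begin{equation}\label{dbmu}
 |\db\mu(k)|\le C\Lambda^{-p}\exp\bigl(-8T\max\{R^3,|\Re k^3|\}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Outside the four half-strips, $\db\mu=0$. In the horizontal ones, $\db$ of the cut-off factor is $O(|\Im k|)$, and $|\Re k^3|=|k|^3+O(|k|)$. Lemma~\ref{lem.asym}(b) gives
\[
 |\db\mu|\le C|k|^2e^{-8\tau|k|^3+C|k|}.
\]
Since $R\le|k|+1$, the right side of \eqref{dbmu} is at least a constant times $|k|^{-p}e^{-(\tau+7T)(|k|+1)^3}$. As $\tau+7T<8\tau$, the estimate follows.

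In the vertical half-strips, $\Lambda\le5|k|$, and $e^{8TR^3}=S^{p_1}$ with $p_1=8Tp/(\tau-T)$. It is thus enough to show that $e^{8T|\Re k^3|}|\db\mu|\le C|k|^{-p-p_1}$. On the support of $\db\mu$ we have $|\Re k^3|\le2A\log|k|$.

The derivative of the factor $\varphi$ is $O(|k|^2)$ and is supported where $|\Re k^3|\ge A\log|k|$. There we use Lemma~\ref{lem.asym}(a), assuming that $A(\tau-T)\ge1$. The $\db$-derivative of the factor $\chi$ is $O\bigl((|\Re k|/S)^\ell\bigr)$ and is supported where $|k|\le S$. There we use $|m-m_N|\le C|k|^3/|\Re k|$, which follows from \eqref{herg}. Altogether,
\[
 e^{8T|\Re k^3|}|\db\mu|\le C\bigl(|k|^{4-8(\tau-T)A}+|k|^{4+16TA-N}+|k|^{3+16TA-\ell}\bigr).
\]
It remains to choose first $A$, and then $N$ and $\ell$, large enough.
\end{proof}

\subsection{The approximating multisoliton}

Let $w=k\sqrt{1+S^2/k^2}$. This odd function maps $\C\setminus[-iS,iS]$ conformally onto $\C\setminus[-S,S]$ and preserves the sign of the imaginary part. Also $w^2=z+S^2$, and $S+|w|$ is comparable to $\Lambda$. Put
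\[
 \Sigma=[-S^2,R^2],\qquad \mathcal Z=\{z:\dist(z,\Sigma)\ge1/S\}.
\]
The condition $z\in\Sigma$ means that $w\in[-w_R,w_R]$, where $w_R=\sqrt{S^2+R^2}$.

\begin{lemma}\label{lem.sol}
For large $R$ there is a multisoliton $\tilde q$, with $c=S^2$, having the following properties. Let $\tilde m(t,k)$ be the logarithmic derivative of \eqref{crum} at $x=0$, and let $\tilde m(k)=\tilde m(0,k)$. Then $\tilde m(k)$ is holomorphic for $k^2\notin\Sigma$, and for $k^2\in\mathcal Z$ we have
\begin{equation}\label{three}
 |\mu(k)|\le C\Lambda^5,\qquad
 |\tilde m(k)-\mu(k)|\le Ce^{-8TR^3}S^{2-p},\qquad
 |\mu(k)-\mu(-k)|\ge C^{-1}S^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\mathcal Z$. If $\Re z\in\Sigma$, then $|\Im z|\ge1/S$. If $\Re z>R^2$, then $m$ enters the definition of $\mu$ only when $|\Im k|\ge1$. If $\Re z<-S^2$, it enters only when $|\Re k|\ge1$ or $|\Re k^3|\ge A\log|k|$. So $|\Im z|\ge1/(C\Lambda)$ whenever $m$ enters, and \eqref{herg} gives the first bound.

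Regard $\mu$ as a function of $w\notin[-w_R,w_R]$, and set
\[
 h(w)=\frac1\pi\int_\C\frac{\db\mu(\zeta)}{w-\zeta}\,dA(\zeta).
\]
On the support of $\db\mu$ we have $|dk/dw|=|w/k|\le C\Lambda$. Thus \eqref{dbmu} and \eqref{pot} below show that $h$ is continuous on $\C$ and that
\[
 |h(w)|\le Ce^{-8TR^3}S^{3-p}(S+|w|)^{-1}.
\]
By symmetry, $h$ is real on $\R$. The function $F=\mu-h$ is holomorphic off $[-w_R,w_R]$ and polynomially bounded at infinity. On the ray $\arg k=\pi/8$ it equals $w+O(1/w)$, by Lemma~\ref{lem.asym}(a). Hence $F=w+O(1/w)$ at infinity.

We claim that $\liminf\Im F\ge0$ as $w$ approaches the real axis from above. It suffices to check this for $\mu$, as $k$ approaches a point $k_0\in\R\cup[0,iS]$ from the upper half-plane. If $\mu=m$ near $k_0$, we use \eqref{sign}. Otherwise, near $k_0$,
\[
 \mu=\chi m+(1-\chi)g\qquad\text{or}\qquad \mu=\chi m+(1-\chi)m_N ,
\]
with the arguments of $\chi$ suppressed. In both cases the second term has a limit with nonnegative imaginary part. For the first term, let $y$ be the distance from $k$ to the axis containing $k_0$, and write $\chi_1=\alpha+iO(y)$ with $\alpha$ real. By \eqref{herg} and \eqref{sign},
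\[
 \Im(\chi m)\ge\alpha^2\Im m-C'|\alpha|\sqrt{y\Im m}-C'y\ge-C''y
\]
for some local constants $C'$ and $C''$. This proves the claim.

The minimum principle now gives $\Im(F-w)\ge0$ for $\Im w>0$. Consequently
\[
 F(w)=w+\int\frac{d\sigma(\xi)}{\xi-w}
\]
with a finite positive measure $\sigma$ on $[-w_R,w_R]$. Approximate $\sigma$ weakly by finitely supported positive measures on the same interval, with atoms at nonzero points of distinct moduli. The corresponding functions converge to $F$ uniformly for $z\in\mathcal Z$. Lemma~\ref{lem.mar}, applied to a sufficiently close approximant, yields $\tilde q$ and the second bound in \eqref{three}.

The third bound is clear if $|\Re k|\ge R$ and $|\Im k|\le1$, since then $\mu(\pm k)=\pm k+O(1/k)$. At all other points with $z\in\mathcal Z$ we have $|\Im w|\ge S^{-2}/4$. Indeed, if $\Re z<-S^2$, then $|\Im w|\ge|w|/\sqrt2\ge(2S)^{-1/2}$. Otherwise we use $|\Im w|\ge|\Im z|/(2|w|)$, together with $|\Im z|\ge1/S$ when $\Re z\in\Sigma$, and $|\Im z|\ge|k|$ when $\Re z>R^2$. The form of $\tilde m$ gives $|\tilde m(k)-\tilde m(-k)|\ge2|\Im w|$. Hence the third bound follows from the second.
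\end{proof}

\subsection{Comparison of the two solutions}

\begin{proof}[Proof of Proposition~\ref{prop.main}]
Let $\tilde\Phi(t)$ be the propagator for $\tilde q$ from time $0$ to time $t$, and put
\[
 G=\begin{pmatrix}1&1\\ \mu(k)&\mu(-k)\end{pmatrix},\qquad
 \tilde G=\begin{pmatrix}1&1\\ \tilde m(k)&\tilde m(-k)\end{pmatrix}.
\]
The matrix $\tilde GG^{-1}$ is even in $k$, so it is a function of $z\in\mathcal Z$. By \eqref{three}, $|G^{-1}|\le C\Lambda^7$ on $\mathcal Z$. Choose a smooth function $\theta(z)$ with values in $[0,1]$ and $|\nabla\theta|\le CS$, such that $\theta=0$ outside $\mathcal Z$ and $\theta=1$ where $\dist(z,\Sigma)\ge2/S$. For $|t|\le T$ define
\[
 B=\Id+\theta\,(\tilde GG^{-1}-\Id),\qquad E=\tilde\Phi(t)\,B\,\Phi(t)^{-1}.
\]
These are smooth functions of $z\in\C$.

We first show that
\begin{equation}\label{dbE}
 \db E=E\,\Omega,\qquad |\Omega|\le C\Lambda^{12-p}\le CS^{-2}(1+|z|)^{-M-3}.
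\end{equation}
Where $\dist(z,\Sigma)>2/S$, we have $\db B=-B\,(\db G)\,G^{-1}$. There we take $\Omega=-\Phi\,(\db G)\,G^{-1}\Phi^{-1}$, and the bound follows from \eqref{dbmu} and Lemma~\ref{lem.wkb}. Where $\dist(z,\Sigma)\le2/S$, we have $\Lambda\le CS$ and $|\Re k^3|\le R^3+C$. There \eqref{dbmu} and \eqref{three} give
\[
 |B-\Id|\le Ce^{-8TR^3}S^{9-p},\qquad |\db B|\le Ce^{-8TR^3}S^{10-p}.
\]
In this region we take $\Omega=\Phi\,B^{-1}(\db B)\,\Phi^{-1}$, and Lemma~\ref{lem.wkb} again gives the bound. Note that no estimate on $\tilde\Phi$ has been used.

By Lemma~\ref{lem.db}, for large $R$ there is a solution $E_0$ of $\db E_0=E_0\Omega$ with $|E_0-\Id|\le1/2$ and
\begin{equation}\label{E0}
 E_0=\Id+\sum_{j=1}^Me_jz^{-j}+O(|z|^{-M-1}),\qquad |e_j|\le CS^{-2}.
\end{equation}
The matrix $K=EE_0^{-1}$ is entire in $z$. By Lemma~\ref{lem.wkb}, applied to $u$ and to $\tilde q$, its order is at most $3/2$.

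Now fix $R$ and $t$, and let $z\to\infty$ along one of the rays $\arg z=\pm\pi/4,\ \pm3\pi/4$. On these rays $|\Re k^3|$ is comparable to $|k|^3$, and eventually $\theta=1$ and $\mu=m$. By Lemma~\ref{lem.asym}(a), $m(t,k)$ has the asymptotic expansion \eqref{formal}, uniformly in $|t|\le T$. Then \eqref{lax} and \eqref{beta} give
\[
 \Phi(t)\begin{pmatrix}1\\ m(k)\end{pmatrix}
 =e^{-4k^3t+O(1/k)}\begin{pmatrix}1\\ m(t,k)\end{pmatrix}.
\]
The same statements hold for $\tilde q$. Indeed, by \eqref{crum}, $\tilde m(t,k)$ has a convergent Laurent series at infinity, and this must be the series \eqref{formal} for $\tilde q$. It follows that
\begin{equation}\label{Eray}
 E=\begin{pmatrix}1&1\\ \tilde m(t,k)&\tilde m(t,-k)\end{pmatrix}
 D\begin{pmatrix}1&1\\ m(t,k)&m(t,-k)\end{pmatrix}^{-1},
\end{equation}
where $D=\Id+O(1/k)$ is diagonal.

Thus $E_{11}\to1$, $E_{22}\to1$, $E_{12}\to0$ and $E_{21}=O(1)$ on the rays. The rays bound sectors of opening $\pi/2$, so the Phragm\'en--Lindel\"of and Liouville theorems show that $K$ is a constant matrix of the form $\left(\begin{smallmatrix}1&0\\ \nu&1\end{smallmatrix}\right)$. From $E=KE_0$ and \eqref{Eray} we obtain
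\[
 \tilde m(t,k)=\nu+\frac{(E_0)_{21}+(E_0)_{22}\,m(t,k)}{(E_0)_{11}+(E_0)_{12}\,m(t,k)}
\]
far out on the rays.

Insert \eqref{E0} and compare the coefficients of $k^{-j}$ for $1\le j\le M$. The remainder in \eqref{E0} contributes only $O(|k|^{-2M})$. We find that the coefficient $\tilde a_j(0,t)$ of \eqref{formal} for $\tilde q$ is a universal polynomial in the entries of $e_1,\dots,e_M$ and in finitely many coefficients $a_i(0,t)$ for $u$. This polynomial reduces to $a_j(0,t)$ when all the $e_i$ vanish. Therefore
\[
 |\tilde a_j(0,t)-a_j(0,t)|\le CS^{-2},\qquad 1\le j\le M,\quad |t|\le T .
\]
Since $\partial_x^{j-1}q$ is a polynomial in $a_1,\dots,a_j$, the proposition follows on letting $R\to\infty$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm}]
Each of (iii) and (iv) trivially implies (i). Proposition~\ref{prop.weyl} and Lemma~\ref{lem.closed} show that (i) implies (ii).

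Assume (ii). The class of multisolitons is invariant under translations in $x$ and $t$. So we may suppose that $0\in I$, and Proposition~\ref{prop.main} applies to every compact subinterval of $J$. A diagonal argument gives multisolitons $q_n$ such that $\partial_x^jq_n(0,\cdot)\to\partial_x^ju(0,\cdot)$ locally uniformly on $J$, for every $j$.

By Proposition~\ref{prop.bound} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty(\R\times J)$ to a solution $q$. By Lemma~\ref{lem.uc}, $q=u$ on $I\times J$. This proves both (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion is the implication (iii)$\Rightarrow$(iv) with $I=\R$. For the second, Proposition~\ref{prop.bound} shows that the sequence is precompact in $C^\infty(\R\times J)$. By Lemma~\ref{lem.uc} it has only one limit point.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem.wkb}]
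Let $\hat m$ be the formal series \eqref{formal}, and put $r=\hat m_t-\bigl((2q-4k^2)\hat m-q_x\bigr)_x$. Miura's identity \cite{Mi} reads
\[
 r_x+2\hat mr=q_t+q_{xxx}-6qq_x=0 .
\]
Inspection of the highest power of $k$ shows that $r=0$. Equivalently, $\hat m_t=V_{21}+2q_x\hat m-V_{12}\hat m^2$. The truncation $m_N$ satisfies this equation up to an error $O(|k|^{2-N})$. Hence the substitution $Y=HY_1$ turns $Y_t=VY$ into
\[
 \partial_tY_1=\Bigl[\diag\bigl(\beta_N(t,k),\beta_N(t,-k)\bigr)+O(|k|^{1-N})\Bigr]Y_1 .
\]
By \eqref{beta}, the propagator of the diagonal part has norm at most $Ce^{4|t'-t|\,|\Re k^3|}$. Duhamel's formula and Gronwall's inequality give the asymptotic formula. The last bound follows from $H=O(k)$ and $H^{-1}=O(1)$.
\end{proof}

For the Cauchy transforms in Section~\ref{sec.inv} we use the elementary estimate
\begin{equation}\label{pot}
 \int_\C\frac{dA(\zeta)}{(S+|\zeta|)^3\,|z-\zeta|}\le\frac{C}{S\,(S+|z|)},\qquad S>0,
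\end{equation}
which reduces to the case $S=1$ by scaling.

\begin{lemma}\label{lem.db}
Let $\Omega$ be a measurable matrix function with $|\Omega(z)|\le\delta(1+|z|)^{-M-3}$. If $\delta$ is small enough, there is a continuous solution of $\db E_0=E_0\Omega$ such that $|E_0-\Id|\le1/2$ and
\[
 E_0=\Id+\sum_{j=1}^Me_jz^{-j}+O(|z|^{-M-1})\quad\text{as }z\to\infty,\qquad |e_j|\le C\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{pot}, the equation
\[
 E_0(z)=\Id+\frac1\pi\int_\C\frac{E_0(\zeta)\Omega(\zeta)}{z-\zeta}\,dA(\zeta)
\]
can be solved by iteration in the space of bounded continuous functions, with $|E_0-\Id|\le C\delta$. To obtain the expansion, write
\[
 \frac1{z-\zeta}=\sum_{j=1}^M\frac{\zeta^{j-1}}{z^j}+\frac{\zeta^M}{z^M(z-\zeta)}
\]
and apply \eqref{pot} to the last term.
\end{proof}

\end{document}
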